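\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{Multilevel Guess \& Check Codes:\\ Optimal Redundancy for Deletions and Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes that protect $k$ message bits against $\delta$ deletions with a vanishing probability of failure. For constant $\delta$, the Guess \& Check codes of Kas Hanna and El Rouayheb achieve this with $\Theta(\delta^2\log k)$ redundant bits, and the best explicit codes known for general constant $\delta$ use about $2\delta\log k$. We construct explicit systematic codes with redundancy $(1+o(1))\,\delta\log(k/\delta)$ for every $\delta=o(k)$, and we show that no code has a smaller leading term. Encoding and decoding take time $k^{1+o(1)}\delta^{O(1)}$. The codes also correct insertions and substitutions. With a randomized encoder, the guarantee holds for every message and every fixed error pattern. For a uniform message, the encoder can be deterministic. As an application, we obtain a polynomial time one-way file synchronization protocol whose communication is within a factor $1+o(1)$ of the optimum for all $1\le\delta\le k$.
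\end{abstract}

\section{Introduction}
A deletion shifts every bit that follows it, so a receiver has to locate the damage before repairing it. Naming $\delta$ locations out of $k$ takes about $\delta\log(k/\delta)$ bits. We ask whether an efficient code can manage with this much redundancy.

For zero-error codes, the question is open even without efficiency. Varshamov-Tenengolts codes settle the case $\delta=1$ \cite{VT,Lev}. For constant $\delta\ge2$, Levenshtein placed the optimal redundancy between roughly $\delta\log k$ and $2\delta\log k$ \cite{Lev}. Explicit codes reach $2\delta\log k$, by \cite{GH} for $\delta=2$ and by the recent works \cite{Bui,GSY,XC} for all constant $\delta$. En Gad \cite{EG} lowered the existential bound to $(2\delta-1)\log k$.

Kas Hanna and El Rouayheb \cite{GC} allowed a small probability of failure. Their Guess \& Check (GC) codes correct a constant number of random deletions in a uniform message. They have redundancy $c(\delta+1)\log k$ and decoding time $O(k^{\delta+2}/\log^\delta k)$, and their failure probability vanishes polynomially for $c>2\delta$. The extended version \cite{GC2} covers any positions chosen independently of the codeword. Con and Li \cite{CL} studied the \emph{oblivious} model, where the message and the deletion pattern are arbitrary and the encoder tosses private coins. For constant $\delta$, they showed that the optimal redundancy is about $\delta\log k$. Their explicit codes use about $2\delta\log k$ bits, with decoding time $\tilde O(k^{\delta+1})$. They also obtain $3\log k$ for $\delta=2$, and $(\delta+1)\log k$ with a randomly sampled code.

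Results for growing $\delta$ come from one-way file synchronization, also called document exchange \cite{Orl,IMS,Bel,BZ,CJLW}. Haeupler \cite{Hae} gave an efficient randomized protocol that sends $O(\delta\log(k/\delta))$ bits, which is optimal up to a constant factor.

\emph{Contributions:} (i) We construct explicit codes with the optimal leading term of the redundancy, both in the model of \cite{GC} and in the oblivious model, for all $\delta=o(k)$. (ii) Their complexity is polynomial with an exponent that does not depend on $\delta$, and is almost linear for $\delta=k^{o(1)}$. (iii) We reduce the constant factor in randomized document exchange to $1+o(1)$ for every $\delta$, including a constant fraction of edits.

Several ingredients are borrowed. Hashing blocks at several levels is due to \cite{IMS}, and doing so with short small-bias hashes is due to \cite{Hae}. Postponing an edit until a mismatch forces it is the idea behind \cite{LV}. Spreading errors over small random bins that are searched exhaustively appears in \cite{Smi,GS,Hae}. Interleaving so that decoded symbols predict later ones is classical for channels with memory \cite{GV}. Letting a hash seed carry message bits is in the spirit of \cite{Bui}. The main new steps are Lemmas~\ref{lem:check} and~\ref{lem:level}, which pass from one level to the next without losing a constant factor.

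\section{Notation}
The message $\bu$ has $k$ bits, the codeword $\bx$ has $n$ bits, and $\bw$ is the received word. Logarithms are binary, $L=\log(k/\delta)$, and $\Delta=\{-\delta,\dots,\delta\}$. An \emph{edit} is a deletion, an insertion or a substitution. An \emph{edit pattern} lists the positions and types of the edits, together with the inserted bits. A \emph{failure} is any outcome other than the correct message. All implied constants are absolute, $k$ is sufficiently large, and $o(1)$ refers to $k\to\infty$, uniformly in $\delta$.

A \emph{sketch} of a word is a string computed from that word and from random seeds. The seeds are always part of the sketch and count toward its length, so no randomness is shared. Besides Reed-Solomon codes and small-bias spaces, we use three known facts.

\emph{Fact 1.} A list of $N$ values, each uniform on $\{0,1\}^a$ and $t$-wise independent, can be generated from $O(t(a+\log N))$ bits. Let $X$ be a sum of $t$-wise independent variables in $[0,M]$ with $\mathbb EX\le\mu$. If $0<\gamma\le1$, $t$ is even and $4\le t\le\gamma^2\mu/(4M)$, then the inequality of Bellare and Rompel \cite{BR} gives
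\begin{equation}\label{eq:tail}
\Pr(|X-\mathbb EX|\ge\gamma\mu)\le 8\Big(\frac{tM\mu+t^2M^2}{\gamma^2\mu^2}\Big)^{t/2}\le 8\cdot2^{-t/2}.
\end{equation}

\emph{Fact 2} \cite[Theorem II.3]{Hae}. For $e<r$, there is a deterministic polynomial time systematic code for $r$-bit messages that corrects any $e$ edits and has redundancy $O(e\log^2(r/e)+e)$.

\emph{Fact 3} \cite{Bel}. For $\ell\ge e^4$, there is a deterministic map from $\ell$-bit words to summaries of $O(e^2+e\log^2\ell)$ bits, computable in time $\ell\log^{O(1)}\ell$, such that a word is determined by its summary and any word within $e$ edits of it. In particular, distinct words within $e$ edits of each other have distinct summaries.

\section{Main Result}
\begin{theorem}\label{thm:main}
For every $1\le\delta\le k/2$, there is an explicit systematic code, with a randomized encoder and a deterministic decoder, that has the following properties.
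\begin{enumerate}
\item Redundancy: $n-k\le(1+o(1))\,\delta L+O(\delta\log^2(2L))$.
\item Encoding and decoding complexity: $k^{1+o(1)}\delta^{O(1)}$.
\item Probability of failure: at most $1/(\delta\log k)$, for every message and every fixed pattern of at most $\delta$ edits. It is at most $2^{-\sqrt\delta}$ if $\log\delta\ge2\log^{1/4}k$.
\end{enumerate}
If $\delta=o(k)$ and the message is uniform, the same bounds hold with a deterministic encoder, for every fixed pattern.
\end{theorem}

For $\delta=o(k)$, the redundancy is $(1+o(1))\,\delta\log(k/\delta)$. This is optimal already in the easier setting of \cite{GC}.

\begin{theorem}\label{thm:conv}
Let $1\le\delta\le k/2$. If a code, randomized or not, recovers a uniform message from $\delta$ deletions at uniformly random positions with probability at least $1/2$, then $n-k\ge\delta L-O(\delta\log(2L))$.
\end{theorem}

Converses of this kind are known for constant $\delta$ \cite{CL} and for a small constant deletion rate \cite{KMS}. We prove Theorem~\ref{thm:conv} in order to cover the whole range.

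For constant $\delta$, our proof gives redundancy $\delta\log k+O(\delta\log^{2/3}k)$, time $k^{1+o(1)}$, and failure probability $2^{-\Omega(\log^{1/3}k)}$. The results are asymptotic, and the construction is not tuned for short lengths. A failure may be an undetected error, which cannot happen in \cite{GC}. We do not settle the zero-error problem.

\section{Examples}
\begin{example}[One level]
Let $\bu=1011\ 0010\ 1110\ 0100$, and delete its seventh bit. The decoder writes down the received word at two shifts, padded with zeros:
\[
\by^0=1011\ 0001\ 1100\ 1000,\qquad \by^{-1}=0101\ 1000\ 1110\ 0100 .
\]
The first block of $\bu$ appears in $\by^0$, the last two appear in $\by^{-1}$, and the second is damaged.

In general, suppose there are $B$ long blocks, and give each one an $s$-bit hash label. A guess of the damaged block and of its label determines all the labels. There are $B2^s$ guesses, so a check of a little more than $\log B+s$ bits identifies the right one. The labels then locate the damaged block, and we repeat inside it. If $s\ll\log B$, all the checks together take about $\log k$ bits.
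\end{example}

\begin{example}[Many deletions]
Let $\delta=\sqrt k$. One level now has about $B^\delta$ guesses, too many to enumerate. Moreover, the decoder may not know the shift at which a damaged block was received, because the surrounding blocks may be periodic. Guessing that shift costs about $\log\delta=L$ bits per block, which is the entire budget. Lemma~\ref{lem:check} removes the first obstacle and Lemma~\ref{lem:level} removes the second.
\end{example}

\section{General Encoding and Decoding}
Every level has the following form.

\begin{definition}
Let the encoder hold a word $\bv$ of $N$ symbols, and let the decoder hold words $\by^d$, $d\in\Delta$, of the same length. A \emph{path} is a sequence of shifts $d_0,\dots,d_N\in\Delta$. Position $i$ is \emph{clean} if $d_i=d_{i-1}$ and $v_i=y_i^{d_{i-1}}$. Otherwise it is \emph{dirty} and has weight $\max(1,|d_i-d_{i-1}|)$. The words form an \emph{instance} if some path has total weight at most $\delta$.
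\end{definition}

Suppose a prefix of $\bw$ arises from $\bu$ by at most $\delta$ edits. Put $\bv=\bu$ and $y_i^d=w_{i+d}$, reading $0$ outside $\bw$. This is the \emph{initial instance}. For its path, let $d_i$ be the number of insertions minus the number of deletions preceding position $i+1$.

Four operations take instances to instances when applied to all the words at once:
\begin{itemize}
\item appending common symbols;
\item grouping consecutive positions into blocks;
\item applying a map $\phi_i$ to the $i$th symbol;
\item removing an interval of positions.
\end{itemize}
For the last one, the path makes the net jump of the removed interval at the position just before it, or starts after the interval if it is a prefix.

The encoder partitions $\bu$ into nested blocks, with single bits at the last level. It gives each block a short \emph{label}, and a single bit is its own label. It computes a sketch of the labels of each level, protects the sketches by Fact~2, and appends them to $\bu$.

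The decoder first recovers the sketches. It enters each level with at most $2\delta$ \emph{flagged} blocks of the previous level and a guess for every other block. It then performs three steps.

1) \emph{Guessing.} It predicts the new labels from the guessed blocks and from the shifted copies of $\bw$.

2) \emph{Checking.} It uses the sketch to turn these predictions into the exact labels.

3) \emph{Matching.} It compares the labels with those of the shifted copies, which gives flags and guesses for the new level.

\begin{remark}[Trade-offs]
Fix $\delta$ and $0<\eta<1$. In Case~3 of Section~\ref{sec:levels}, one may take $a=\lceil\eta\log k\rceil$ and $b=\lceil\eta^2\log k\rceil$. The same proof then gives redundancy $(1+O(\eta))\delta\log k$, time $k^{1+O(\eta\delta)}$, and the polynomially small failure probability $k^{-\eta^2/3}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
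Seeds are fresh unless stated otherwise. We analyze each step on the input it would receive if the earlier steps had succeeded. That input is independent of the step's own seeds, so the failure probabilities add. Throughout, $\Lambda$ is a sufficiently large integer.

\subsection{Labels and matching}
\begin{lemma}\label{lem:hash}
There are random linear maps $h_1,\dots,h_N:\{0,1\}^s\to\{0,1\}^b$, with a seed of $O(bF+\log s+\log\log 2N)$ bits, such that for any $f\le F$ distinct indices $i$ and fixed vectors $z_i\ne0$,
\[
\Pr(h_i(z_i)=0\text{ for all these }i)\le2^{1-bf}.
\]
An evaluation takes time $s$ times a polynomial in the seed length.
\end{lemma}
\begin{proof}
Let $e=bF+1+\lceil\log(Fs+F^2\log2N)\rceil$, and choose $\theta\in GF(2^e)$ uniformly. View bit strings and indices as binary polynomials. Except with probability $2^{-bF-1}$, the values $z_i(\theta)$ are nonzero and the values $i(\theta)$ are distinct.

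Fill $b\times e$ matrices $A_\alpha$, $\alpha\in GF(2^e)$, with a $2^{-bF-1}$-biased string. By \cite{AGHP}, this takes $O(e)$ seed bits, and each entry is computable in time $e^{O(1)}$. Put $h_i(z)=A_{i(\theta)}z(\theta)$. For a good $\theta$, the event in the lemma says that $bf$ linearly independent parities vanish. Its probability is at most $2^{-bf}+2^{-bF-1}$.
\end{proof}

We call the case $N=F=1$ a \emph{$b$-bit hash}. To label an instance, take two independent families $g,h$ from Lemma~\ref{lem:hash} with $F=\delta$. The label of $v_i$ is $(g_i(v_i),h_i(v_i))$.

\begin{lemma}[Matching]\label{lem:match}
Let $b\ge18$ and $1\le f\le\delta$. Given the labels, the decoder can flag some positions and guess a shift $e_i$ for each of the others, so that the following holds except with probability $2^{-b\delta/2}+\binom\delta f2^{1-bf}$. At most $2\delta$ positions are flagged, and fewer than $f$ unflagged positions have $v_i\ne y_i^{e_i}$. Apart from hashing, this takes $N\delta^{O(1)}$ operations.
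\end{lemma}
\begin{proof}
Consider the instance obtained by applying $g$. Call a path \emph{lazy} if every position with $g_i(v_i)=g_i(y_i^{d_{i-1}})$ is clean.

A lazy path of weight at most $\delta$ exists. Take any path $d$ of weight at most $\delta$. Start at $d_0$, keep the current shift while the symbols match, and move to $d_i$ after a mismatch at $i$. If the previous mismatch was at $i'$ (or $i'=0$), position $i$ gets weight $\max(1,|d_i-d_{i'}|)$. The weight of $d$ on $(i',i]$ is at least $|d_i-d_{i'}|$. It is also nonzero, since otherwise $i$ would be a match. So the total weight does not increase.

The decoder finds a lazy path of weight at most $\delta$ by dynamic programming, without using $h$. Call a clean position \emph{false} if $v_i\ne y_i^{d_{i-1}}$. We bound the probability that any such path has $\delta$ false positions.

Record $d_0$, and go through the positions with $v_i\ne y_i^{d_{i-1}}$ up to the $\delta$th false one. Write a star for a false position. For a dirty position with jump $j$, write the sign of $j$ repeated $|j|$ times, followed by a comma. This uses at most $3\delta$ letters from an alphabet of four, so there are at most $(2\delta+1)4^{3\delta}\le2^{8\delta}$ records. A lazy path does not move at any other position. Hence a record determines, without reference to $g$, the $\delta$ false positions and their nonzero differences $v_i\oplus y_i^{d_{i-1}}$. By Lemma~\ref{lem:hash}, some record is realized with probability at most $2^{8\delta+1-b\delta}\le2^{-b\delta/2}$.

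Now put $e_i=d_{i-1}$. Flag the dirty positions and those with $h_i(v_i)\ne h_i(y_i^{e_i})$. If there are fewer than $\delta$ false positions, there are at most $2\delta$ flags. Since $h$ is independent of the path, $f$ false positions escape with probability at most $\binom\delta f2^{1-bf}$.
\end{proof}

\subsection{Checking many guesses at once}
Suppose the encoder holds \emph{rows} $\bv_i$, each made of $B$ symbols from $\{0,1\}^s$. For each row, the decoder holds a distribution $Q_i$ that the encoder does not know. The \emph{cost} of symbol $(i,j)$ is $-\log Q_i(v_{i,j}\mid v_{i,1},\dots,v_{i,j-1})$. The costs in a row add up to $-\log Q_i(\bv_i)$. A symbol is a \emph{surprise} if its cost exceeds $\Lambda^{0.6}$.

\begin{lemma}[Checking]\label{lem:check}
Let there be at most $2^\Lambda$ rows, with $s\le\Lambda^{0.6}$ and $B\le2^{\sqrt\Lambda}$, and let $(B\Lambda^5)^4\le H\le4^\Lambda$. There is a sketch of $(1+O(\Lambda^{-0.1}))H$ bits with the following property. If the total cost is at most $H$ and there are at most $H/\Lambda^3$ surprises, then the decoder recovers all rows except with probability $2^{-H^{2/3}}$. Apart from computing the conditional distributions, the time is $2^{\Lambda+o(\Lambda)}H^{O(1)}$.
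\end{lemma}
\begin{proof}
Let $\gamma=\Lambda^{-0.1}$. Choose powers of two $T$ and $m$ with
\[
\Lambda^2B\le T<2\Lambda^2B,\qquad \Lambda^{0.9}\le\lambda:=\frac{H}{Tm}<2\Lambda^{0.9}.
\]
Put $z=\lceil m/\Lambda^2\rceil$, so that $z\ge H^{3/4}/4$. Let $t=\Theta(z\Lambda^{0.1})$ be the largest even integer not exceeding $\gamma^2z\lambda/(4\Lambda^{0.6})$.

\emph{Encoding.} Give row $i$ a delay $\tau_i\in[T]$ and a bin $\beta_i\in[m]$. The pairs $(\tau_i,\beta_i)$ are uniform and $t$-wise independent. Symbol $(i,j)$ belongs to round $\tau_i+j$ and bin $\beta_i$, so a row has at most one symbol in each round. Each bin has its own independent $\lceil(1+2\gamma)\lambda\rceil$-bit hash, which it uses in every round.

For each round, send the hash of the contents of each bin. Also send a Reed-Solomon syndrome of all symbols of the round, over $GF(2^{\Lambda+1})$, that corrects $18z\lambda$ errors. This syndrome has $O(m\lambda/\Lambda)$ bits. There are at most $T+B$ rounds, and the seeds take $O(m\Lambda)$ bits in total. The length is therefore $(1+O(\gamma))H$.

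\emph{Decoding.} Process the rounds in order. The earlier rounds determine the conditional distribution of every current symbol. In each bin, enumerate the assignments of total cost at most $(1+\gamma)\lambda$. There are at most $2^{(1+\gamma)\lambda}$ of them. The same bound holds for the partial assignments at each depth of the search, so the enumeration takes time $2^{o(\Lambda)}$ per symbol.\footnote{It suffices to approximate each cost from above within $4^{-\Lambda}$. This adds less than one to the total cost and does not affect the argument.} Choose an assignment with the correct hash. If there is none, give each symbol its mode, that is, a fixed most likely value. Finally, correct the whole round with the syndrome.

\emph{Analysis.} Fix a round. The \emph{load} of a bin is the total cost of its true symbols, leaving out surprises. Each of the following statements fails with probability $2^{-\Omega(z)}$.

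(a) \emph{Every set of $z$ bins has load at most $(1+\gamma)z\lambda$.} For a fixed set, the load is a sum over rows of $t$-wise independent variables in $[0,\Lambda^{0.6}]$. Its mean is at most $Hz/(Tm)=z\lambda$. Apply \eqref{eq:tail} and a union bound over the $\binom mz\le(3\Lambda^2)^z\le2^{t/4}$ sets.

(b) \emph{The round contains at most $2z$ surprises.} Their mean number is at most $H/(\Lambda^3T)\le z$. Apply \eqref{eq:tail} with independence about $z/4$.

(c) \emph{Fewer than $z$ bins have a wrong enumerated assignment with the correct hash.} Given the delays and bins, these events are independent and each has probability at most $2^{1-\gamma\lambda}$. So $z$ of them occur with probability at most $(3\Lambda^22^{1-\gamma\lambda})^z$.

Assume all three. By (a), fewer than $z$ bins have load above $(1+\gamma)\lambda$. Hence at most $4z$ bins are decoded wrongly. By (a) again, their total load is at most $8z\lambda$.

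A value other than the mode has probability at most $1/2$, and so has cost at least $1$. In the wrong bins, the true symbols therefore differ from the modes in at most $8z\lambda+2z$ places. The chosen symbols differ from the modes in at most $8z\lambda$ places. Thus at most $18z\lambda$ symbols are wrong, and the syndrome corrects them. A union bound over the rounds finishes the proof.
\end{proof}

\subsection{Guessing the shifts}
Divide an instance over $\{0,1\}^s$ into rows of $B$ consecutive positions, and let $0<p\le1/2$. The following process defines a distribution $P_i^d$ for row $i$. Start with shift $d$. At each position, with probability $1-p$, copy the symbol from the word $\by$ of the current shift and keep that shift. Otherwise, output a uniform symbol and add $j\in\mathbb Z$ to the shift with probability $2^{-|j|}/3$, clipping the result to $\Delta$.

If a path enters row $i$ with shift $d$ and has weight $e$ there, then following that path shows
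\begin{equation}\label{eq:model}
c_i(d):=-\log P_i^d(\bv_i)\le e\big(\log(1/p)+s+3\big)+2pB .
\end{equation}
Let $\bar P_i$ be the average of $P_i^d$ over $d\in\Delta$. Under any mixture of the $P_i^d$, each conditional probability is at least $p2^{-s}$. These probabilities are computed by the usual forward recursion over the current shift, in time polynomial in $B$, $\delta$ and $2^s$.

The next lemma avoids paying $\log\delta$ bits for the shift of each flagged row. The decoder first recovers a small sample of rows and learns approximate shifts from it.

\begin{lemma}[One level]\label{lem:level}
Let $2^{\Lambda^{1/4}}\le\delta\le2^\Lambda$, $s\le\Lambda^{0.55}$ and $2\le B\le2^{\Lambda^{1/5}}$. Consider an instance of length at most $2^\Lambda$ over $\{0,1\}^s$, divided into rows of length $B$. Suppose the decoder has a set $D$ of at most $2\delta$ flagged rows and a guess for every other row, and at most $\delta/\Lambda^3$ guesses are wrong. Then a sketch of
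\[
(1+O(\Lambda^{-0.1}))\,\delta\log B+O(\delta(s+\log\Lambda))
\]
bits recovers $\bv$ in time $2^{\Lambda+o(\Lambda)}\delta^{O(1)}$, except with probability $3\cdot2^{-\delta^{2/3}}$.
\end{lemma}
\begin{proof}
Take $p=1/B$ and $M=\log(2\delta+1)\le\Lambda+2$. Fix a path of weight at most $\delta$, and let $d_i^*$ be its shift on entering row $i$. Let $D'$ consist of the flagged rows and the wrongly guessed rows. Then $|D'|\le3\delta$, and \eqref{eq:model} gives
\begin{equation}\label{eq:true}
\sum_{i\in D'}c_i(d_i^*)\le\delta(\log B+s+9).
\end{equation}

For $i\notin D$, let $Q_i$ be the mixture that gives weight $1-2^{-\Lambda}$ to the guess and weight $2^{-\Lambda}$ to $\bar P_i$. The correctly guessed rows cost at most $2$ in total. A wrongly guessed row costs at most $c_i(d_i^*)+M+\Lambda$. Only its first deviation from the guess can be a surprise, since every other true symbol has conditional probability at least $p2^{-s}$. For flagged rows we always use mixtures of the $P_i^d$, which produce no surprises. So there are at most $\delta/\Lambda^3$ surprises in both uses of Lemma~\ref{lem:check} below.

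\emph{Step 1: recovering a sample.} Let $\rho$ be the power of two in $(1/(2\Lambda),1/\Lambda]$. Put each row in a set $S$ with probability $\rho$, $t$-wise independently, where $t=\Theta(\delta/\Lambda^3)$ is even and at most $\rho\delta/(8M^2)$. The seed has $O(\delta)$ bits.

For now, use $Q_i=\bar P_i$ for $i\in D$. By \eqref{eq:true}, all rows together cost at most $4\delta\Lambda$. Each row costs at most $B\Lambda$. By \eqref{eq:tail}, the rows of $S$ cost at most $8\delta$, except with probability $2^{-\Omega(\delta/(B\Lambda^3))}$. Lemma~\ref{lem:check} with $H=8\delta$ recovers them.

\emph{Step 2: fitting the shifts.} Let $K=\Lambda^5$. For $a\in\Delta$, let $W_a=\{d\in\Delta:|d-a|\le K\}$. For $i\in D$, put
\[
m_i=\min_{d\in\Delta}c_i(d),\qquad r_i(a)=\min\Big(M,\ \min_{d\in W_a}c_i(d)-m_i\Big)\in[0,M].
\]
Let $\mathcal A$ be the set of sequences $(a_i)_{i\in D}$ of shifts that change value at most $\delta/K$ times, with the rows taken in order. Then
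\[
|\mathcal A|\le(2\delta+1)^{2\delta/K+2}=2^{O(\delta/\Lambda^4)}.
\]
Some $a^*\in\mathcal A$ has $d_i^*\in W_{a_i^*}$ for all $i\in D$. To build it, start at the first $d_i^*$ and reset to $d_i^*$ whenever that shift leaves the current window. Each reset uses more than $K$ of the weight of the path.

The decoder knows the function $r_i$ for each $i\in S\cap D$. By dynamic programming, it finds $\hat a\in\mathcal A$ that minimizes $\sum_{i\in S\cap D}r_i(a_i)$. Apply \eqref{eq:tail} with $\mu=2\rho\delta M$ and $\gamma=1/(2M)$, and take a union bound over $\mathcal A$. Except with probability $2^{-\Omega(\delta/\Lambda^3)}$, every $a\in\mathcal A$ satisfies
\[
\Big|\sum_{i\in S\cap D}r_i(a_i)-\rho\sum_{i\in D}r_i(a_i)\Big|\le\rho\delta .
\]
Comparing $\hat a$ with $a^*$ gives
\begin{equation}\label{eq:fit}
\sum_{i\in D}\big(m_i+r_i(\hat a_i)\big)\le\sum_{i\in D}\big(m_i+r_i(a_i^*)\big)+2\delta\le\sum_{i\in D}c_i(d_i^*)+2\delta .
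\end{equation}

\emph{Step 3: recovering all rows.} For $i\in D$, let $Q_i$ be the equal mixture of $\bar P_i$ and the average of $P_i^d$ over $d\in W_{\hat a_i}$. Row $i$ costs at most $m_i+M$ under the first component, and at most $\min_{d\in W_{\hat a_i}}c_i(d)+\log(2K+1)$ under the second. Under $Q_i$, it therefore costs at most $m_i+r_i(\hat a_i)+1+\log(2K+1)$.

By \eqref{eq:true} and \eqref{eq:fit}, all rows together cost at most $H=\delta(\log B+s)+O(\delta\log\Lambda)$. A second use of Lemma~\ref{lem:check}, with this $H$, recovers $\bv$.
\end{proof}

\begin{lemma}[Many levels]\label{lem:many}
Let $\delta$ and $s$ be as in Lemma~\ref{lem:level}. Consider an instance of length at most $2^\Lambda$ over $\{0,1\}^s$, divided into segments whose length $\ell\ge2$ is a power of two. Suppose the decoder knows $\bv$ outside a known set of at most $2\delta$ segments. Then a sketch of
\[
(1+O(\Lambda^{-0.1}))\,\delta\log\ell+O(\delta(s+\log\Lambda))
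\]
bits recovers $\bv$ in time $2^{\Lambda+o(\Lambda)}\delta^{O(1)}$, except with probability $2^{-\sqrt\delta}$. This remains true if the encoder holds the segments in a permuted order and only the decoder knows the permutation.
\end{lemma}
\begin{proof}
Choose powers of two $\ell=\ell_0>\dots>\ell_J=1$, with consecutive ratios at most $2^{\Lambda^{1/5}}$ and with $J\le1+2\Lambda^{-1/5}\log\ell$. For $0<j<J$, label the blocks of length $\ell_j$ using $b=\lceil4\log\Lambda\rceil$. At level $J$, use the symbols themselves.

After level $j-1$, the decoder will have at most $2\delta$ flagged blocks and at most $\delta/\Lambda^3$ wrong guesses. This holds at level $0$. The labels of level $j$ form an instance whose rows are the blocks of level $j-1$. A correct guess of a block gives a correct guess of its row. So Lemma~\ref{lem:level} recovers these labels.

If $j<J$, Lemma~\ref{lem:match} with $f=\lceil\delta/\Lambda^3\rceil$ then restores the invariant. It fails with probability at most $2^{-b\delta/2}+2(3/\Lambda)^f$.

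Summing over the levels gives the failure bound. The labels and their seeds add $O(\delta\log\Lambda)$ bits per level, and
\[
J\delta\log\Lambda\le\delta\log\Lambda+O(\Lambda^{-0.1})\,\delta\log\ell,
\]
which gives the length. Finally, the encoder only needs some numbering of the blocks, and the decoder can adopt that numbering. The order of the segments along the path is used by the decoder alone.
\end{proof}

\subsection{Choosing the levels}\label{sec:levels}
\begin{proposition}\label{prop:sketch}
For $1\le\delta\le k/2$, a sketch of $(1+o(1))\delta L+O(\delta)$ bits recovers $\bu$ in any fixed initial instance. The time and the failure probability are those of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Let $\Lambda=\lceil\log k\rceil$.

\emph{Case 1: $L<\Lambda^{1/5}$.} Use rows of $B=\lceil\Lambda k/\delta\rceil$ bits, padding the last row. Take $p=\delta/k$ and $Q_i=\bar P_i$. There are at most $\delta/\Lambda+1$ rows, so averaging over the shifts costs $O(\delta)$ in total. By \eqref{eq:model}, the total cost is at most $\delta L+O(\delta)$. Each symbol costs at most $L+1$, so there are no surprises. Apply Lemma~\ref{lem:check}.

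In the remaining cases, pad the instance with zeros to length $2^\Lambda$.

\emph{Case 2: $L\ge\Lambda^{1/5}$ and $\delta\ge2^{\Lambda^{1/4}}$.} Apply Lemma~\ref{lem:many} with $s=1$ and $\ell=2^{\lceil L\rceil}$. All but at most $\delta$ segments consist of padding. Since $\log\Lambda=o(L)$, the length is $(1+o(1))\delta L$.

\emph{Preparation for $\delta<2^{\Lambda^{1/4}}$.} Here $L=(1-o(1))\Lambda$. Seeds or field elements of $\log k$ bits may now be too expensive, so we shorten both the blocks and the lists of labels. Let $a$ and $b\ge\log(\delta\Lambda)$ be integers chosen below. Use block lengths $2^\Lambda,2^{\Lambda-a},2^{\Lambda-2a},\dots,1$. This gives $J=\lceil\Lambda/a\rceil$ steps, of which the last may be shorter. The invariant is that at most $2\delta$ blocks are flagged and all the others are known exactly.

\emph{Shortening the blocks.} The edits turn a block of $\bu$ into a substring of $\bw$ whose endpoints have moved by at most $\delta$. So the block is within $5\delta$ edits of the corresponding block of each $\by^d$. Before labeling, replace every block by its summary from Fact~3 with $e=5\delta$. Blocks shorter than $(5\delta)^4$ are left as they are.

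This replacement preserves equality and inequality between a block of $\bu$ and the corresponding block of $\by^d$. The new symbols have $(\delta\Lambda)^{O(1)}$ bits, so the labels need $O(b\delta)$ seed bits per level. Once the labels are known, Lemma~\ref{lem:match} with $f=1$ restores the invariant, except with probability $2^{-b\delta/2}+2\delta2^{-b}$.

\emph{Shortening the list of labels.} The labels of a level form rows of at most $2^a$ symbols, each of at most $2b$ bits. The decoder knows all rows except the flagged ones. The encoder chooses $\theta\in GF(2^b)$ and adds row $i$, modulo $2$, into slot $i(\theta)$. The $2^b$ slots form the \emph{folded word}. The flagged rows occupy distinct slots, except with probability $2\delta^2\Lambda2^{-b}$. In that event, it suffices to recover the folded word.

The decoder turns the folded word into an instance as follows. It removes the unflagged rows from the instance of labels. To each flagged row it adds the known rows that share its slot. It then appends the other slots, which it knows. Each of these operations preserves instances. The segments of the result are the slots, in an order known to the decoder, and at most $2\delta$ of them are unknown.

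\emph{Case 3: $\delta\le\Lambda^{1/4}$.} Take $a=\lceil\Lambda^{2/3}\rceil$ and $b=\lceil\Lambda^{1/3}\rceil$. The folded word is determined by an initial shift and at most $\delta$ triples (dirty position, symbol, new shift). So the number of candidates is at most
\[
(2\delta+1)\big(1+2\delta2^a\cdot2^{2b}(2\delta+1)\big)^\delta\le2^{\delta(a+3b)}=k^{o(1)}.
\]
The encoder sends a $\delta(a+4b)$-bit hash of the folded word, and the decoder tries every candidate. A wrong one passes with probability at most $2^{1-b\delta}$.

We use the same hash at every level. This is valid because the true folded words and their candidate lists depend only on the instance and on the other seeds. The total length is
\[
J\delta(a+O(b))+O(\delta a)=\delta\Lambda+O(\delta\Lambda^{2/3}),
\]
and the failure probability is at most $2^{-b/3}$.

\emph{Case 4: $\Lambda^{1/4}<\delta<2^{\Lambda^{1/4}}$.} Take $a=\lceil\log^2\delta\rceil$ and $b=\lceil20\log\delta\rceil$. Apply Lemma~\ref{lem:many} to the folded word, with $\Lambda'=a+b$ in place of $\Lambda$. Its hypotheses hold because $\Lambda'^{1/4}\le\log\delta\le\Lambda'$ and $2b\le\Lambda'^{0.55}$.

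Each level takes at most $(1+o(1))\delta a$ bits. Since $a\le\sqrt\Lambda+1$, the total is $(1+o(1))\delta\Lambda$. Since $J\le\Lambda<\delta^4$, the failure probability is $O(\delta^{-10})$, which is at most $1/(\delta\log k)$.

In every case there are at most $\Lambda$ levels, and each takes time $k^{1+o(1)}\delta^{O(1)}$.
\end{proof}

\subsection{From the sketch to the code}
Let $\sigma$ be the sketch of Proposition~\ref{prop:sketch}, padded to at least $8\delta$ bits. Let $C$ be the code of Fact~2 for $2\delta$ edits. The codeword is
\[
\bx=\bu\;0^{2\delta}\;C(\sigma).
\]
Since $|\sigma|=O(\delta L)$, the code $C$ adds $O(\delta\log^2(2L))$ bits and takes time $(\delta L)^{O(1)}$. This gives items 1 and 2.

Removing the first $k+2\delta$ bits of $\bw$ leaves a word within $2\delta$ edits of $C(\sigma)$. So the decoder always recovers $\sigma$. The initial instance uses only the first $k+\delta$ bits of $\bw$. Because of the zero buffer, these bits depend on $\bu$ and on the edit pattern, but not on the seeds. Proposition~\ref{prop:sketch} now gives item 3.

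Finally, let $\delta=o(k)$ and let the message be uniform. The encoder needs $q\le|\sigma|\le k$ random bits. Use the last $q$ message bits as these bits, and encode the word obtained by replacing them with zeros. The seeds are uniform and independent of that word, so the failure bound is unchanged. The $q$ bits are part of $\sigma$, so the decoder recovers them. They also appear unchanged in $\bx$, because $C$ is systematic. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:conv}}
As in \cite{KMS}, we show that a successful decoder nearly learns the deletion pattern. By averaging, fix the coins of the encoder and the decoder. Let $r=n-k$. There are $2^{n-\delta}$ received words, so $r\ge\delta-1\ge0$. We may assume $r\le\delta L$. Then $n\le2k$, and the number of patterns $P=\binom n\delta$ satisfies $2^{\delta L}\le P\le2^{\delta(L+3)}$. Put $E=\lceil3\delta(L+3)\rceil$.

Describe a pattern by the increasing map $f:[n-\delta]\to[n]$ that lists the surviving positions. The \emph{distance} between patterns $f$ and $g$ is the number of $j$ with $f(j)\ne g(j)$. For these $j$, the equations $x_{f(j)}=x_{g(j)}$ are linearly independent, because $\max(f(j),g(j))$ is strictly increasing.

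Call a word \emph{exceptional} if two patterns at distance more than $E$ give the same output on it. There are at most $P^22^{n-E}\le2^{k-3}$ exceptional words.

Next we count the patterns $g$ within distance $E$ of a given $f$. Let $a_i$ and $a_i'$ be the numbers of surviving bits before the $i$th deletion of $f$ and of $g$. If $\min(a_i,a_i')<j\le\max(a_i,a_i')$, then $f(j)\ne g(j)$. Hence the union $W$ of the closed integer intervals between $a_i$ and $a_i'$ has at most $E+\delta$ elements.

Every maximal interval of $W$ contains some $a_i$, and is described by its extent on both sides of the first such point. So $W$ is described by $2\delta$ nonnegative integers with sum at most $E+\delta$. The values $a_i'$ form a multiset in $W$ and determine $g$. The count is therefore at most
\[
A=\binom{E+3\delta}{2\delta}\binom{E+2\delta}{\delta}=2^{O(\delta\log(2L))}.
\]

Now count the pairs (message, pattern) that are decoded correctly. At most $2^{k-3}P$ of them have an exceptional codeword, since the codeword and the pattern determine the decoder's output. At most $2^nA$ of them have any other codeword, since the received word determines the message, hence the codeword, and then leaves at most $A$ patterns. Thus $2^{k-1}P\le2^{k-3}P+2^nA$, which gives $r\ge\log P-\log A-2$. \hfill$\blacksquare$

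\section{Application to File Synchronization}
One node holds a $k$-bit file $\bu$, and another holds a file $\bw$ within $\delta$ edits of it. The first node sends a single message, from which the second must recover $\bu$.

Let $V(k,\delta)$ be the largest number of $k$-bit words within $\delta$ edits of a single word. A protocol that succeeds with probability at least $1/2$ on every pair must send at least $\log V(k,\delta)-1$ bits. To see this, fix a maximizing $\bw$ and choose $\bu$ uniformly near it. We match this bound for every $\delta$.

\begin{theorem}\label{thm:sync}
For all $1\le\delta\le k$, there is an explicit one-way protocol with private randomness that sends $(1+o(1))\log V(k,\delta)$ bits and runs in time $k^{1+o(1)}\delta^{O(1)}$. On every pair of files within $\delta$ edits, it fails with probability at most $1/(\delta\log k)$.
\end{theorem}
\begin{proof}
Substitutions alone show that $\log V(k,\delta)\ge\max(\delta,\delta L)$. Let $\Lambda=\lceil\log k\rceil$. If $\delta<k/\Lambda^{1/4}$, then $L\to\infty$ and Proposition~\ref{prop:sketch} suffices.

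Otherwise, let $s=\lceil\sqrt\Lambda\rceil$. Cut $\bu$ into $N$ symbols of $s$ bits, arranged in rows of $B=\Lambda$ symbols. The fewer than $sB$ leftover bits are sent directly. Define
\[
H_0=\max\Big\{\sum_{j=1}^N\log V(s,e_j):\ e_j\in\mathbb Z_{\ge0},\ \sum_je_j\le\delta\Big\}.
\]
Concatenating the maximizing words shows that $H_0\le\log V(k,\delta)$. We have $V(s,e)=2^s$ for $e\ge s$, and the other values are found by exhaustive search in time $2^{O(s)}$. So both nodes can compute $H_0$ by dynamic programming.

The decoder models a row by the following process. Place a pointer uniformly in $\bw$, and repeat these steps for each symbol.
\begin{enumerate}
\item Draw $e\ge0$ with probability $1/((e+1)(e+2))$, and replace it by $\min(e,\delta)$. Draw $j$ uniformly from $\{-e,\dots,e\}$.
\item Read the next $\max(0,s+j)$ bits of $\bw$, or as many as remain, and advance the pointer past them.
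\item With probability $1/2$, output a uniform choice among the $s$-bit words within $e$ edits of the piece just read. Otherwise, or if there is no such word, output a uniform $s$-bit word.
\end{enumerate}
The conditional probabilities are computable in polynomial time. They are at least $2^{-s-1}$, so there are no surprises.

The true edits match the symbols of $\bu$ to consecutive pieces of $\bw$, at distances $e_j$ with $\sum_je_j\le\delta$. Following this matching, symbol $j$ contributes at most $\log V(s,e_j)+O(\log(e_j+2))$ to the total cost. The initial pointers contribute $O(N)$. By concavity, the total cost is at most
\[
H_0+O\big(N\log(2+\delta/N)\big)\le H_0+O\Big(\frac{k\log s}{s}\Big)=H_0+o(\delta).
\]
Apply Lemma~\ref{lem:check} with the middle expression as $H$. The time is polynomial in $k$, and hence in $\delta$ in this range.
\end{proof}

\end{document}
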